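\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Int}{\mathrm{Int}}

\begin{document}

\title{Effective Genericity and the Chain Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kuyper and Terwijn that the 1-generic reals
are the common points of continuity of the derivatives of differentiable computable
functions. Their Volterra-style construction is replaced by a composition of two
explicit functions, which is differentiable by the chain rule. The other implication
is read off from the definition of the derivative.
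\end{abstract}

\maketitle

\section{Introduction}

A real is 1-generic if it lies on the boundary of no effectively closed set. This is
one of the basic ways in which computability theory makes Baire category effective,
see Jockusch~\cite{Jockusch}. On the side of measure, Brattka, Miller, and
Nies~\cite{BMN} described several notions of randomness by the existence of
derivatives of computable functions. Kuyper and Terwijn showed that 1-genericity is
described by the continuity of derivatives.

\begin{thm}[Kuyper and Terwijn \cite{KT}]\label{thm-main}
For $x\in[0,1]$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $x$ is 1-generic,
\item whenever $f:[0,1]\to\Real$ is computable and differentiable, $f'$ is continuous
at~$x$.
\end{enumerate}
\end{thm}

Here differentiability is meant in the ordinary sense, with no effectivity assumed
of~$f'$. The purpose of this note is to give a simpler proof. The implication
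(i)~$\to$~(ii) is Theorem~\ref{thm-cont}, and its converse follows from
Theorem~\ref{thm-discont}.

Most of the work in \cite{KT} goes into (ii)~$\to$~(i), which calls for a derivative
that is discontinuous on the boundary of a given $\Pi^0_1$ class $V$. The proof there
follows Volterra's classical example (see \cite[Chapter~8, Example~35]{GO}). The
complement of $V$ is cut into nonoverlapping intervals, and each of them receives a
scaled copy of an oscillating function, spliced together at a computable critical
point. Differentiability of the sum then has to be established by estimating
difference quotients, case by case.

We reverse the order of these operations: we sum first, and introduce the oscillation
afterwards. A sum of bumps, which may overlap freely, gives a differentiable function
$u$ with zero set $V$, and we take
\[
f=h\circ u,\qquad\text{where } h(s)=s^2\cos(\pi/s^2).
\]
This is differentiable by the chain rule. Near a boundary point of $V$ the function
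$u$ takes all small positive values, so $f$ inherits the infinite variation of $h$,
and $f'$ cannot be bounded. The decomposition, the splicing and the estimates all
disappear, and we never need to calculate~$f'$.

The two ingredients are well known. Writing a closed set as the zero set of a sum of
bumps is a classical device, usually associated with Whitney~\cite{Whitney}; for
$\Pi^0_1$ classes as zero sets of computable functions see Brattka and
Weihrauch~\cite{BW}. The function $h$ is the textbook example of a differentiable
function of infinite variation, and its variant $s^2\sin(1/s^2)$ is the building block
in~\cite{KT}. Our contribution is the observation that composing the two is enough.

For (i)~$\to$~(ii), Kuyper and Terwijn show that $f'$ is of effective Baire class~1,
and then effectivize Baire's theorem on the points of continuity of such functions.
Our argument uses the same classical idea, but applies it directly to the inequality
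that defines $f'(x)$, so that Baire classes and $\Sigma^0_2$ sets are not needed. In
related work, Brattka, de Brecht, and Pauly \cite[Lemma~9.3]{BBP} identified the
1-generic points as the points of continuity of the Turing jump, and
Brattka~\cite{Brattka} studied them as the common points of continuity of all limit
computable functions. These general characterizations do not by themselves provide a
\emph{derivative} witnessing non-genericity, and we know of no earlier proof of
(ii)~$\to$~(i) other than that of~\cite{KT}.

We write $\omega$ for the set of natural numbers. Neighborhoods, and the interior
$\Int(V)$ of a set $V\subseteq[0,1]$, are taken relative to $[0,1]$. Derivatives at
$0$ and $1$ are one-sided.

\section{1-Genericity and computable functions}

We use the same notions as \cite{KT}. A \emph{basic open set} of $[0,1]$ is a set
$(a,b)\cap[0,1]$ with $a,b\in\Rat$. A \emph{$\Sigma^0_1$ class} is the union of a
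computably enumerable family of basic open sets, and a \emph{$\Pi^0_1$ class} is the
complement of such a union. So the $\Pi^0_1$ classes are the sets
\begin{equation}\label{eq-V}
V=[0,1]\setminus\bigcup_{n\in\omega}(a_n,b_n),
\end{equation}
where $(a_n)$ and $(b_n)$ are computable sequences of rationals with
$-1\leq a_n\leq b_n\leq 2$. The intervals may overlap, and they may be empty.

\begin{defi}
A real $x\in[0,1]$ is \emph{1-generic} if every $\Pi^0_1$ class that contains $x$
contains it in its interior.
\end{defi}

A real function is \emph{computable} if the preimages of rational open intervals are
uniformly $\Sigma^0_1$. Equivalently, an algorithm produces arbitrarily good
approximations of its value from approximations of its argument. We need only the
following elementary facts, for which see Pour-El and Richards \cite[Chapter~0]{PR} or
Weihrauch~\cite{Weihrauch}.

\begin{enumerate}[(C1)]
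\item The identity, the cosine, and the constants $\pi$ and $q\in\Rat$ are computable.
Computability is preserved, uniformly, by composition, addition, multiplication,
maximum, absolute value, and division by a function without zeros.
\item If $g_0,g_1,\dots$ are uniformly computable and $|g-g_k|\leq C2^{-k}$ for a
constant $C$ and all $k$, then $g$ is computable.
\end{enumerate}

\section{Continuity of derivatives at 1-generics}

\begin{thm}\label{thm-cont}
Let $x\in[0,1]$ be 1-generic, and let $f:[0,1]\to\Real$ be computable and
differentiable. Then $f'$ is continuous at~$x$.
\end{thm}

\begin{proof}
Given a rational $\varepsilon>0$, choose a rational $c$ with $|f'(x)-c|<\varepsilon$.
By the definition of $f'(x)$, there is a basic open set $I\ni x$ such that $x$ belongs
to
\[
V=\bigcap_{q\in I\cap\Rat}
\big\{y\in[0,1] : |f(q)-f(y)-c(q-y)|\leq\varepsilon|q-y|\big\}.
\]
Both sides of the inequality are computable functions of $y$, uniformly in $q$, so $V$
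is a $\Pi^0_1$ class. As $x$ is 1-generic, $I\cap V$ is a neighborhood of $x$. For
$y\in I\cap V$, divide the inequality by $|q-y|$ and let $q$ tend to $y$ through the
rationals of $I\setminus\{y\}$. This gives $|f'(y)-c|\leq\varepsilon$, and hence
$|f'(y)-f'(x)|<2\varepsilon$.
\end{proof}

\section{Derivatives discontinuous at non-1-generics}

\begin{thm}\label{thm-discont}
For every $\Pi^0_1$ class $V\subseteq[0,1]$ there is a computable and differentiable
$f:[0,1]\to\Real$ such that $f'$ is unbounded on every neighborhood of every point of
$V\setminus\Int(V)$.
\end{thm}

\begin{proof}
\textit{Construction.} Write $V$ as in \eqref{eq-V}, and define $u:[0,1]\to\Real$ and
$h:\Real\to\Real$ by
\[
u(t)=\sum_{n=0}^\infty 2^{-n}\big(\max\{0,(t-a_n)(b_n-t)\}\big)^2,
\qquad
h(s)=s^2\cos(\pi/s^2),
\]
with $h(0)=0$. Let $f=h\circ u$.

\medskip
\textit{Verification.} The $n$th term of $u$ is positive on $(a_n,b_n)$ and zero
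elsewhere, so $u\geq0$, and $u$ vanishes exactly on $V$. This term is continuously
differentiable, and on $[0,1]$ both it and its derivative are at most $16\cdot2^{-n}$
in absolute value. Hence $u$ is computable by (C1) and (C2). It is differentiable
because the series and the series of derivatives both converge uniformly
\cite[Theorem~7.17]{Rudin}.

The function $h$ is differentiable, also at $0$, since $|h(s)|\leq s^2$. It is
computable by (C1) and (C2), since it differs by at most $2\cdot2^{-k}$ from
\begin{equation}\label{eq-hk}
h_k(s)=s^2\cos\big(\pi/\max\{s^2,2^{-k}\}\big).
\end{equation}
So $f$ is computable, and it is differentiable by the chain rule.

Now let $x\in V\setminus\Int(V)$, and suppose that $|f'|\leq L$ on a basic open set
$I\ni x$. Choose $y\in I\setminus V$, and an integer $m\geq1$ with
$u(x)=0<1/\sqrt m<u(y)$. Starting from $y$, the intermediate value theorem gives
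successive points $t_m,t_{m+1},\dots$, each lying between $x$ and the previous point,
such that $u(t_k)=1/\sqrt k$. They form a monotone sequence in $I$, and
$f(t_k)=(-1)^k/k$. By the mean value theorem,
\[
\sum_{k\geq m}\frac1k
\;\leq\;\sum_{k\geq m}|f(t_k)-f(t_{k+1})|
\;\leq\;L\sum_{k\geq m}|t_k-t_{k+1}|
\;\leq\;L,
\]
which contradicts the divergence of the harmonic series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Theorem~\ref{thm-cont} gives (i)~$\to$~(ii). If (i) fails, then $x$ belongs to some
$\Pi^0_1$ class but not to its interior. The function that Theorem~\ref{thm-discont}
provides for this class has a derivative that is unbounded near $x$, and therefore
discontinuous at $x$. So (ii) fails.
\end{proof}

\section{$n$-Genericity and polynomial time}

The proof of Theorem~\ref{thm-main} is complete. We close by noting that it also
yields the variants in \cite[Sections 6 and~8]{KT}.

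Both arguments remain valid word for word relative to an oracle. With the oracle
$\emptyset^{(n-1)}$, they show that the $n$-generic reals are the common points of
continuity of the derivatives of differentiable $\emptyset^{(n-1)}$-computable
functions.

For polynomial time computability, in the sense of Ko~\cite{Ko}, the formula for $f$
can be kept as it is. One only has to slow down the enumeration, as is done
in~\cite{KT}.

\begin{prop}
The function in Theorem~\ref{thm-discont} can be taken to be polynomial time
computable. Hence Theorem~\ref{thm-main} remains true when {\rm (ii)} is restricted to
such functions.
\end{prop}

\begin{proof}
Run a Turing machine that lists the intervals in \eqref{eq-V}, and reindex them: let
$(a_n,b_n)$ be the interval whose output is completed at step $n$, with $a_n=b_n=0$ if
there is none. Then $a_n$ and $b_n$ can be computed in time polynomial in~$n$. The
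terms of $u$ with $n>k$ contribute at most $16\cdot2^{-k}$, and $|u'|\leq32$. So
$u:[0,1]\to[0,32]$ is polynomial time computable.

On $[0,32]$ the function $h_k$ of \eqref{eq-hk} has Lipschitz constant at most
$64+2\pi2^{k/2}$. To find $h(s)$ with error $O(2^{-k})$ it is therefore enough to
evaluate $h_k$, with error $2^{-k}$, at a dyadic $d\in[0,32]$ of length $O(k)$ such
that $|d-s|\leq2^{-2k}$. This takes time polynomial in $k$: reduce the rational
$1/\max\{d^2,2^{-k}\}$ modulo $2$, and use that $r\mapsto\cos(\pi r)$ is polynomial
time computable on $[0,2]$. Thus $h$ is polynomial time computable on $[0,32]$, and so
is the composition $f=h\circ u$ on $[0,1]$.
\end{proof}

\end{document}
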